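\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathfrak G}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\rto}{\R^{2,1}}
\newcommand{\E}{\mathbb A^{2,1}}
\newcommand{\hyp}{\mathbb H^2}
\newcommand{\soto}{\mathrm{SO}(2,1)^0}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\lsl}{\mathfrak{sl}_2}
\newcommand{\vx}{\mathsf x}
\newcommand{\vv}{\mathsf v}
\newcommand{\vw}{\mathsf w}
\newcommand{\X}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of strong isospectrality]{A short proof of strong marked
isospectrality for affine Lorentzian groups}
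\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charette and Drumm showed that the marked Margulis spectrum determines a
non-radiant action of a finitely generated free product of cyclic groups on
Minkowski $(2+1)$-space, when the linear part is faithful, discrete and
non-elementary. This note gives a short proof, using $2\times2$ matrices over
the dual numbers. One trace computation recovers the Gram matrix of a family of
invariant lines, and this matrix determines the action. The proof works for
any group, and needs neither faithfulness nor discreteness.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic isometry $\gamma$ of Minkowski space $\E$ slides a spacelike line
along itself. The signed length of this slide is the {\em Margulis invariant}
$\alpha(\gamma)$, introduced in \cite{Ma} to construct proper affine actions of
free groups. Its values on the hyperbolic elements of a group form the {\em
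marked Margulis spectrum}.

Write $\Aff(\E)=\mathrm O(2,1)\ltimes\rto$ for the isometry group of $\E$,
$\LL$ for the linear part, and $\Aff^0=\soto\ltimes\rto$ for the identity
component. The first rigidity theorem for the spectrum, due to Drumm and
Goldman \cite{DG}, takes the linear part as given.

\begin{thm}\label{thm:weak}{\em [Weak isospectrality]}~(Drumm--Goldman)
Two affine deformations of one discrete, purely hyperbolic, non-abelian free
subgroup of $\soto$ with equal marked Margulis spectra are conjugate by a
translation.
\end{thm}

Charette and Drumm \cite{CD} discovered that the spectrum also determines the
linear part. One must exclude {\em radiant} groups, those which fix a point of
$\E$, because their spectrum is zero. A subgroup of $\soto$ is {\em
non-elementary} if it has no finite orbit in $\hyp\cup\partial\hyp$. We prove
their theorem in the following form.

\begin{thm}\label{thm:main}{\em [Strong isospectrality]}~
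Let $\G$ be a group and let $\phi_1,\phi_2:\G\to\Aff^0$ be homomorphisms whose
linear parts have non-elementary images. Assume that $\phi_1(\G)$ is not
radiant, and that
\begin{equation}\label{eq:iso}
\alpha(\phi_1(a))=\alpha(\phi_2(a))
\quad\text{whenever $\phi_1(a)$ and $\phi_2(a)$ are both hyperbolic.}
\end{equation}
Then $\phi_2=f\phi_1f^{-1}$ for some orientation-preserving $f\in\Aff(\E)$.
\end{thm}

The main theorem of \cite{CD} is the case in which $\G$ is a finitely generated
free product of cyclic groups, both linear parts are faithful and discrete, and
neither action is radiant. Its proof changes generators, reduces to Schottky
groups of rank two and estimates the convergence of eigenvectors. It then
recovers eigendirections, eigenvalues and translational parts in turn.

Kim \cite{K} and Ghosh \cite{Gh1} use a second method: they show that the
Zariski closure of $(\phi_1,\phi_2)(\G)$ is the graph of an automorphism. This
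relies on the Zariski density of non-radiant groups, the algebraicity of
$\alpha^2$, and the normal subgroups and automorphisms of the affine group.
That method, unlike ours, reaches higher dimensions, unsigned invariants and
finite parts of the spectrum \cite{Gh2}. The theorems of \cite{Gh1} are stated
for groups without parabolic or elliptic elements.

The proof below uses no generating set, no eigenvector estimate and no theory
of algebraic groups. Nor does it use Theorem~\ref{thm:weak}, which comes out as
a by-product. We encode the invariant line of $\gamma$ as a vector $\X(\gamma)$
over the dual numbers, so that linear and translational parts are handled at
once. Step one shows that the scalar products of these vectors, over a single
conjugacy class, determine the action. Step two computes the behaviour of
$\alpha(\eta^n\gamma^m)$ as $n\to\infty$ with $m$ fixed. Step three reads the
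scalar products off the answer by comparing coefficients.

Several ingredients are borrowed. The description of lines by dual vectors goes
back to Study \cite{S}, and the dual-number model of $\Aff^0$ is well known
(see for instance \cite{Da}). Formula \eqref{eq:trace} below is Goldman and
Margulis's interpretation of $\alpha$ as a derivative of length \cite{GM}. The
use of the words $\eta^n\gamma^m$ is taken from \cite{CD}; see also \cite{Go},
and \cite[\S4.3]{Gh3} for related limits and affine cross-ratios. What this
note adds is the use of the exact dependence on $m$, together with the Gram
matrix argument.

\section{Preliminaries}

Fix an origin in $\E$ and identify $\rto$ with the space $\lsl(\R)$ of
traceless matrices, with scalar product
\begin{equation*}
\B(\vv,\vw)=\tfrac12\tr(\vv\vw).
\end{equation*}
As usual, conjugation identifies $\mathrm{PGL}_2(\R)$ with $\mathrm{SO}(2,1)$
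and $\mathrm{PSL}_2(\R)$ with $\soto$, and $\vv\mapsto\ad\vv=[\vv,\,\cdot\,]$
is a bijection from $\rto$ onto its skew-adjoint endomorphisms.

We need two standard properties of a non-elementary subgroup of $\soto$,
discrete or not. It contains a hyperbolic element \cite[\S2.4]{Ka}. It also
acts irreducibly on $\rto$: an invariant plane has an invariant orthogonal
line, and an invariant line gives an invariant point or pair of points in
$\hyp\cup\partial\hyp$.

\subsection{Affine isometries as dual matrices}

Let $\D=\R[\eps]/(\eps^2)$ be the ring of {\em dual numbers}, with the topology
of $\R^2$. The number $x+\eps y$ is a unit when its {\em real part} $x$ is
non-zero, and we then put
\begin{equation*}
\delta(x+\eps y)=y/x .
\end{equation*}
The function $\delta$ is continuous, and $\delta(zz')=\delta(z)+\delta(z')$.

A $2\times2$ matrix over $\D$ of determinant $\pm1$ is uniquely of the form
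$M=(1+\eps\vv)g$, with $g$ real of determinant $\pm1$ and $\vv\in\lsl(\R)$.
Call $M$ a {\em lift} of the isometry $\gamma(q)=gqg^{-1}+\vv$. Since
\begin{equation*}
(1+\eps\vv)g\,(1+\eps\vw)h=\bigl(1+\eps(\vv+g\vw g^{-1})\bigr)gh,
\end{equation*}
the map $M\mapsto\gamma$ is a homomorphism onto the orientation-preserving
isometries. Its kernel is $\{\pm1\}$, and the preimage of $\Aff^0$ is
$\SL(\D)$.

The formula for $\B$ defines a $\D$-valued scalar product on
$\lsl(\D)\cong\D^3$. Conjugation by $M$ is an isometry of this module, namely
\begin{equation*}
\gamma_*=(1+\eps\ad\vv)\circ\LL(\gamma).
\end{equation*}

\begin{lemma}\label{lem:isom}
The homomorphism $\gamma\mapsto\gamma_*$ is injective, and every $\D$-linear
isometry $F$ of $\lsl(\D)$ equals $\pm f_*$ for some orientation-preserving
$f\in\Aff(\E)$.
\end{lemma}

\begin{proof}
The map $\gamma_*$ determines $\LL(\gamma)$ and $\ad\vv$, hence $\gamma$. The
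real part $F_0$ of $F$ lies in $\mathrm O(2,1)$, and after changing the sign of
$F$ if necessary, in $\mathrm{SO}(2,1)$. Then $FF_0^{-1}=1+\eps S$ is an
isometry, so $S$ is skew-adjoint, and $S=\ad\vv$ for some $\vv$.
\end{proof}

\subsection{The Margulis invariant and the axis}

An element $\gamma\in\Aff^0$ with lift $M$ is {\em hyperbolic} if the real part
$t$ of $\tr M$ satisfies $|t|>2$. Equivalently, $\LL(\gamma)$ has eigenvalues
$r,1,1/r$ with $0<r<1$. Let $\vx^-,\vx^+$ be future-pointing eigenvectors for
$r,1/r$, and let $\vx^0(\gamma)$ be the fixed unit vector for which
$(\vx^0(\gamma),\vx^-,\vx^+)$ is positively oriented. Exactly one line
$C_\gamma$ parallel to $\vx^0(\gamma)$ is $\gamma$-invariant, because
$\LL(\gamma)-1$ is invertible modulo $\vx^0(\gamma)$. The Margulis invariant is
defined by
\begin{equation*}
\gamma(q)=q+\alpha(\gamma)\,\vx^0(\gamma)\qquad(q\in C_\gamma).
\end{equation*}
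It is unchanged by conjugation in $\Aff^0$.

Put $H=\diag(1,-1)$. For $g=\diag(\lambda,\lambda^{-1})$ with $|\lambda|>1$ we
have $\vx^0(g)=\pm H$, with a sign independent of $\lambda$. We make this sign
$+$, negating the identification of $\rto$ with $\lsl(\R)$ if necessary. Now
translate $C_\gamma$ through the origin and diagonalize the linear part. This
conjugates $M$, within $\SL(\D)$, to
\begin{equation}\label{eq:normal}
(1+\eps\alpha(\gamma)H)\,g=\diag(\mu,\mu^{-1}),
\qquad \mu=\lambda(1+\eps\alpha(\gamma)),\quad \lambda^{-2}=r .
\end{equation}
Thus $\delta(\mu)=\alpha(\gamma)$. Moreover
$\tr M=(\lambda+\lambda^{-1})+\eps\alpha(\gamma)(\lambda-\lambda^{-1})$, so
\begin{equation}\label{eq:trace}
\alpha(\gamma)=\frac{\delta(\tr M)}{\sqrt{1-4/t^2}} .
\end{equation}

Define the {\em axis} of $\gamma$ by
\begin{equation*}
\X(\gamma)=\frac{M-M^{-1}}{\mu-\mu^{-1}}\in\lsl(\D).
\end{equation*}
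It does not depend on the lift, since $M$ and $\mu$ change sign together, and
$\X(\eta\gamma\eta^{-1})=\eta_*\X(\gamma)$ for $\eta\in\Aff^0$. In the normal
form \eqref{eq:normal} the axis is $H$. Conjugating back, we see that the real
part of $\X(\gamma)$ is $\vx^0(\gamma)=\X(\LL(\gamma))$, and that
\begin{equation}\label{eq:power}
M^m=\mu^m\,\frac{1+\X(\gamma)}2+\mu^{-m}\,\frac{1-\X(\gamma)}2 .
\end{equation}

\section{Step one: Reduction to scalar products of axes}

From now on, $\phi_1,\phi_2:\G\to\Aff^0$ are any two homomorphisms whose linear
parts have non-elementary images. Let $\Hyp$ be the set of $a\in\G$ for which
$\phi_1(a)$ and $\phi_2(a)$ are both hyperbolic. It is a union of conjugacy
classes. For $a\in\Hyp$ write $\X_i(a)=\X(\phi_i(a))$.

\begin{lemma}\label{lem:nonempty}
The set $\Hyp$ is not empty.
\end{lemma}

\begin{proof}
Choose $a,b$ with $\phi_1(a)$ and $\phi_2(b)$ hyperbolic. We may assume that
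$a\notin\Hyp$. Represent the linear parts of $\phi_i(a),\phi_i(b)$ by
$g_i,h_i\in\SL(\R)$, and conjugate $\phi_1$ so that
$g_1=\diag(\lambda,\lambda^{-1})$ with $|\lambda|>1$. As
$h_1^2=(\tr h_1)h_1-1$, we can make the upper left entry of $h_1$ non-zero by
replacing $b$ with $b^2$ if necessary. Then $|\tr(g_1^nh_1)|\to\infty$ as
$n\to\infty$.

Up to sign, $g_2$ is unipotent or conjugate to a rotation. In the first case
$t_n=\tr(g_2^nh_2)$ is an affine function of $n$. In the second, a subsequence
of $(g_2^n)_{n>0}$ tends to the identity. Since $|t_0|>2$, in both cases
$|t_n|>2$ for infinitely many $n>0$. So some $a^nb$ lies in $\Hyp$.
\end{proof}

\begin{prop}\label{prop:gram}{\em [One Gram matrix suffices]}~
Let $K\subset\Hyp$ be a conjugacy class of $\G$, and suppose that
\begin{equation*}
\B(\X_1(a),\X_1(b))=\B(\X_2(a),\X_2(b))\qquad\text{for all }a,b\in K .
\end{equation*}
Then $\phi_2=f\phi_1f^{-1}$ for some orientation-preserving $f\in\Aff(\E)$.
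\end{prop}

\begin{proof}
The real parts of the vectors $\X_1(a)$, $a\in K$, span a non-zero subspace
invariant under $\LL(\phi_1(\G))$, so they span $\rto$. Choose
$a_1,a_2,a_3\in K$ for which they form a basis. The common Gram determinant of
the triples $(\X_1(a_j))_j$ and $(\X_2(a_j))_j$ has non-zero real part, so it
is a unit, and both triples are bases of $\lsl(\D)$. Let $F$ be the $\D$-linear
isometry which carries the first to the second.

For any $a\in K$, the vectors $F\X_1(a)$ and $\X_2(a)$ have the same scalar
products with the basis $(\X_2(a_j))_j$, so they are equal. Hence, for
$c\in\G$,
\begin{equation*}
F\phi_1(c)_*\X_1(a)=F\X_1(cac^{-1})=\X_2(cac^{-1})=\phi_2(c)_*F\X_1(a).
\end{equation*}
Therefore $F\phi_1(c)_*F^{-1}=\phi_2(c)_*$, and Lemma~\ref{lem:isom} provides
$f$.
\end{proof}

\section{Step two: An exact limit for the Margulis invariant}

The next lemma makes no assumption on the relative position of the two
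elements.

\begin{lemma}\label{lem:limit}
Let $\eta,\gamma\in\Aff^0$ be hyperbolic, let $r$ be the smallest eigenvalue of
$\LL(\gamma)$, and write
\begin{equation*}
p=\tfrac12\bigl(1+\B(\X(\eta),\X(\gamma))\bigr)=x+\eps y .
\end{equation*}
Fix a sufficiently large integer $m$. Then $\eta^n\gamma^m$ is hyperbolic for
all large $n$, and
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\bigl(\alpha(\eta^n\gamma^m)-n\alpha(\eta)-m\alpha(\gamma)\bigr)
=\frac{y(1-r^m)-2m\alpha(\gamma)(1-x)r^m}{x+(1-x)r^m}.
\end{equation}
\end{lemma}

\begin{proof}
Conjugate the pair so that $\eta$ has a lift $N=\diag(\nu,\nu^{-1})$ in normal
form, and let $M$ be a lift of $\gamma$. Now $\X(\eta)=H$, so $p$ is the upper
left entry of $\frac12(1+\X(\gamma))$. By \eqref{eq:power}, the upper left
entry of $M^m$ is $\mu^mz$, where
\begin{equation*}
z=p+(1-p)\mu^{-2m}=p+(1-p)\,r^m\bigl(1-2m\alpha(\gamma)\eps\bigr).
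\end{equation*}
The real part of $z$ is the denominator in \eqref{eq:limit}, and the
coefficient of $\eps$ is the numerator. The denominator vanishes for at most
one $m$. So for large $m$, $z$ is a unit and the right side of
\eqref{eq:limit} is $\delta(z)$.

If $w$ is the lower right entry of $M^m$, then
\begin{equation*}
T_n=\tr(N^nM^m)=\nu^n\bigl(\mu^mz+\nu^{-2n}w\bigr),
\end{equation*}
and $\nu^{-2n}\to0$ in $\D$. Thus the real part $t_n$ of $T_n$ grows
exponentially in absolute value, $\eta^n\gamma^m$ is eventually hyperbolic, and
\begin{equation*}
\delta(T_n)=n\alpha(\eta)+m\alpha(\gamma)+\delta(z)+o(1).
\end{equation*}
By \eqref{eq:trace}, $\alpha(\eta^n\gamma^m)-\delta(T_n)=O(n/t_n^2)$, which
tends to $0$.
\end{proof}

When $x\ne0$, letting $m\to\infty$ as well leaves only $y/x$. This says nothing
about $x$ if $y=0$, as happens when $C_\eta$ meets $C_\gamma$. For this reason
we keep $m$ finite.

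\section{Step three: Equality of the scalar products}

\begin{lemma}\label{lem:equal}
Assume \eqref{eq:iso}. Let $a,b\in\Hyp$, and write
\begin{equation*}
\tfrac12\bigl(1+\B(\X_i(a),\X_i(b))\bigr)=x_i+\eps y_i\qquad(i=1,2).
\end{equation*}
Then:
\begin{enumerate}
\item[(i)] $y_1=y_2$;
\item[(ii)] if $\alpha(\phi_1(b))\neq0$, then $x_1=x_2$;
\item[(iii)] if $\alpha\circ\phi_1$ vanishes on $\Hyp$, then $y_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\alpha(\phi_1(b))=\alpha(\phi_2(b))$, and let $r_i$ be the smallest
eigenvalue of $\LL(\phi_i(b))$. Apply Lemma~\ref{lem:limit} to $\eta=\phi_i(a)$
and $\gamma=\phi_i(b)$. For each large $m$, the word $a^nb^m$ lies in $\Hyp$
for all large $n$. In case (iii) the limit \eqref{eq:limit} is therefore zero,
so $y_1(1-r_1^m)=0$ and $y_1=0$.

In general, \eqref{eq:iso} shows that the limits for $i=1,2$ agree. Clearing
denominators, we get, for all large $m$,
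\begin{multline*}
y_1(1-r_1^m)\bigl(x_2+(1-x_2)r_2^m\bigr)
-y_2(1-r_2^m)\bigl(x_1+(1-x_1)r_1^m\bigr)\\
=2\beta\bigl(x_2(1-x_1)\,mr_1^m-x_1(1-x_2)\,mr_2^m\bigr).
\end{multline*}
The sequences $s^m$ and $ms^m$, for $s>0$, have pairwise different orders of
growth, so they satisfy no non-trivial linear relation for all large $m$. The
left side involves only the first kind, and the right side only the second.
Once like terms are collected, every coefficient on each side must vanish.

Since $r_1r_2<r_i<1$, the coefficients of $1$ and of $(r_1r_2)^m$ on the left
give
\begin{equation*}
y_1x_2=y_2x_1,\qquad y_1(1-x_2)=y_2(1-x_1).
\end{equation*}
Adding these proves (i). Whether or not $r_1=r_2$, the coefficients on the
right add up to $2\beta(x_2-x_1)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\alpha\circ\phi_1$ vanishes on $\Hyp$. By
Lemma~\ref{lem:nonempty}, $\Hyp$ contains a conjugacy class $K$. By
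Lemma~\ref{lem:equal}(iii), the products $\B(\X_1(a),\X_1(b))$ with $a,b\in K$
are real. They are thus unchanged when each axis is replaced by its real part,
that is, when $\phi_1$ is replaced by $\LL\circ\phi_1$.
Proposition~\ref{prop:gram}, applied to these two homomorphisms, shows that
they are conjugate. But $\LL\circ\phi_1$ fixes the origin, so $\phi_1(\G)$ is
radiant, contrary to hypothesis.

Hence $\alpha\circ\phi_1$ is non-zero on some conjugacy class $K\subset\Hyp$.
By Lemma~\ref{lem:equal}(i) and (ii), Proposition~\ref{prop:gram} applies to
$\phi_1$, $\phi_2$ and $K$, and gives the required $f$.
\end{proof}

Theorem~\ref{thm:weak} follows too, for any non-elementary linear part. If
$\LL\circ\phi_1=\LL\circ\phi_2$, then $x_1=x_2$ automatically, so
Lemma~\ref{lem:equal}(i) and Proposition~\ref{prop:gram} give a conjugating map
$f$. Its linear part commutes with an irreducible group and has a real
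eigenvalue, so it is a scalar. As its determinant is $1$, the map $f$ is a
translation.

\end{document}
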